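\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Zeros of Stern polynomials and the conjecture of Dilcher, Kidwai and Tomkins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We prove that every zero of every Stern polynomial has real part less than $1$, as conjectured by Dilcher, Kidwai and Tomkins.
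The proof follows the orbit of one point under a pair of M\"obius transformations that depend on a parameter.

We also determine the sharp parabolic bounds for the set of zeros at the points $1$ and $\infty$.
As a non-real zero $z$ tends to $1$, the lower limit of $(1-\Re z)/(\Im z)^2$ is $1/2-1/\pi$.
As a zero $z$ tends to $\infty$, the upper limit of $|\Im z|/\sqrt{|z|}$ is $8/\pi$.

\section{Introduction}

\subsection{Stern polynomials}
The Stern polynomials were introduced by Klav\v{z}ar, Milutinovi\'c and Petr~\cite{KMP}.
They are defined by $B_0=0$, $B_1=1$ and
\[
B_{2n}(z)=zB_n(z),\qquad B_{2n+1}(z)=B_n(z)+B_{n+1}(z).
\]
At $z=1$ they give Stern's diatomic sequence, whose consecutive ratios list each positive rational number once.
The ratios $B_{n+1}(z)/B_n(z)$ are therefore a one-parameter deformation of the positive rationals.
We study the set
\[
\cS=\{z\in\CC\setminus\{0\}\mid B_n(z)=0\text{ for some }n\geq1\}.
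\]

Since $B_{2^a-1}(z)=1+z+\dots+z^{a-1}$, this set contains all roots of unity other than $1$.
Gawron~\cite{Gaw} showed that its only rational elements are $-1$, $-1/2$ and $-1/3$.
The set is unbounded along the negative real axis, and Altizio~\cite[Theorem 10]{Alt} showed that the imaginary parts of its elements are unbounded as well.

\subsection{The half-plane conjecture}
Dilcher, Kidwai and Tomkins~\cite{DKT} conjectured that $\cS$ lies in the half-plane $\Re z<1$; see also~\cite[Conjecture 1]{Alt}.
They verified this for several families of indices of the form $2^m\pm k$.
To our knowledge, the strongest earlier progress for general $n$ is due to Altizio~\cite{Alt}, who proved that $\cS$ avoids the disk $|z-2|\leq1$.
His proof uses the parabola theorem for continued fractions, and he points out that this method cannot give the whole half-plane~\cite[\S6]{Alt}.
The existence of any upper bound for the real parts is left open there.

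Our main result settles the conjecture.

\begin{theorem}\label{thm:main}
If $n\geq1$ and $\Re z\geq1$, then $B_n(z)\neq0$.
\end{theorem}

The roots of unity show that the constant $1$ is optimal.
We prove the theorem in Section~\ref{sec:halfplane}, apart from one elementary inequality, which is proved in Appendix~\ref{app:spiral}.

\subsection{Two sharp parabolas}
The half-plane can be enlarged near $1$ and near $\infty$, and in both places we find the best constant.
Throughout, $\sqrt z$ is the principal square root.

\begin{theorem}\label{thm:one}
We have
\[
\liminf_{\substack{z\to1\\ z\in\cS,\ \Im z\neq0}}\frac{1-\Re z}{(\Im z)^2}=\frac12-\frac1\pi.
\]
\end{theorem}

Along the unit circle this ratio tends to $1/2$.
So zeros approach $1$ from outside the unit disk too.

\begin{theorem}\label{thm:infinity}
We have
\[
\limsup_{\substack{z\to\infty\\ z\in\cS}}\Re\sqrt z=\frac4\pi,
\qquad\text{and hence}\qquad
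\limsup_{\substack{z\to\infty\\ z\in\cS}}\frac{|\Im z|}{\sqrt{|z|}}=\frac8\pi.
\]
\end{theorem}

This gives the exact rate of growth in Altizio's unboundedness theorem.
It also shows that the part of $\cS$ in any sector $|\arg z|\leq\pi-\varepsilon$ is bounded.
We prove Theorems~\ref{thm:one} and~\ref{thm:infinity} in Section~\ref{sec:parabolas}.

\subsection{Relationship to continued fractions}
Reznick and Schinzel found a continued fraction expansion for ratios of Stern polynomials; see~\cite{Sch} and~\cite[\S2]{Alt}.
The maps $h_a$ of Section~\ref{sec:orbit} are a form of this expansion.
As in~\cite{Alt}, we use the classical idea of confining the values of a continued fraction to a region~\cite{LW}.
The additional ingredient is a symmetry $u\mapsto1-u$ of the set of values.
It lets us avoid all estimates for the partial quotient $1$, so that one or two disks suffice as the region.

At $z=1$ and $z=\infty$, one of our two M\"obius transformations (or its square) becomes a translation.
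For nearby parameters, its high iterates approximate further translations, which are not real.
This is the M\"obius case of the phenomenon studied by Lavaurs~\cite{Lav}, and it accounts for the factor $\pi$ in both constants.
We prove everything we need about it directly.

\section{Stern polynomials via M\"obius transformations}\label{sec:orbit}
In this section we restate the vanishing of a Stern polynomial as a property of an orbit in the Riemann sphere.

\subsection{The orbit of $1$}
\begin{definition}
For $z\neq0$, define M\"obius transformations
\[
f(r)=1+\frac rz,\qquad g(r)=1+\frac zr.
\]
For a word $W$ in $f$ and $g$, possibly empty and read as a composition, put $r_W=W(1)$ and $u_W=1/r_W$.
These are rational functions of $z$ with real coefficients.
Let $\cO(z)\subset\CC\cup\{\infty\}$ be the set of all values $r_W(z)$.
\end{definition}

\begin{prop}\label{prop:orbit}
For $z\neq0$, the following are equivalent.
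\begin{enumerate}
\item $z\in\cS$.
\item $0\in\cO(z)$.
\item $\infty\in\cO(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $g(1)=B_3/B_1$ and $f(1)=B_3/B_2$.
For $n\geq1$ the recurrence gives
\begin{align*}
f\Big(\frac{B_{2n+1}}{B_n}\Big)&=\frac{B_{4n+1}}{B_{2n}},&
g\Big(\frac{B_{2n+1}}{B_n}\Big)&=\frac{B_{4n+1}}{B_{2n+1}},\\
f\Big(\frac{B_{2n+1}}{B_{n+1}}\Big)&=\frac{B_{4n+3}}{B_{2n+2}},&
g\Big(\frac{B_{2n+1}}{B_{n+1}}\Big)&=\frac{B_{4n+3}}{B_{2n+1}}.
\end{align*}
By induction, the functions $r_W$ with $W$ non-empty are exactly the ratios $B_{2n+1}/B_n$ and $B_{2n+1}/B_{n+1}$ with $n\geq1$.
Thus (2) implies (1).

Conversely, let $z\in\cS$.
The least positive index of a Stern polynomial vanishing at $z$ has the form $2n+1$ with $n\geq1$.
Then $B_n(z)\neq0$, so $B_{2n+1}/B_n$ vanishes at $z$.

Finally, (2) and (3) are equivalent because $f^{-1}(\infty)=\infty$ and $g^{-1}(\infty)=0$.
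\end{proof}

\subsection{Blocks and a symmetry}
From now on we write
\[
w=1/z,\qquad [a]_w=1+w+\dots+w^{a-1}.
\]
For $a\geq1$, put
\[
h_a(u)=f^{a-1}\big(g(1/u)\big)=[a]_w+w^{a-2}u.
\]
In particular $h_a(0)=f^{a-1}(1)$.
Cutting a word into blocks, we see that each $u_W$ is the image of $0$ under a composition of maps $u\mapsto1/h_a(u)$ with $a\geq1$.
The next lemma allows us to use only the maps with $a\geq2$.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $W$ be any word.
\begin{enumerate}
\item We have $r_{fW}=h_a(u)$ for some $a\geq2$, where either $u=0$, or $u=u_{W'}$ for a word $W'$ shorter than $W$.
\item We have $u_{gW}=1-u_{fW}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $fW$ as $f^{a-1}$ or as $f^{a-1}gW'$.
For (2), note that
\[
\frac1{f(r)}+\frac1{g(r)}=\frac z{z+r}+\frac r{r+z}=1.\qedhere
\]
\end{proof}

\section{The zero-free half-plane}\label{sec:halfplane}
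We prove Theorem~\ref{thm:main} in two steps.
We first locate the values $u_W(z)$ on the line $\Re z=1$.
We then pass to the half-plane with the argument principle.

\subsection{Regions for the boundary line}
Let $z=1+iy$ with $y>0$.
We use the notation
\begin{equation}\label{eq:notation}
\theta=\arg z\in(0,\pi/2),\qquad c=\cos\theta,\qquad s=\sin\theta,\qquad x=\cot\theta=1/y.
\end{equation}
Then $w=ce^{-i\theta}$, and one computes $1/(1-w)=1-ix$ and $w^2/(1-w)=-c^2-ic^2x$.
Therefore
\begin{equation}\label{eq:spiral}
h_{k+2}(u)=(1-ix)+w^k(u+c^2+ic^2x)\qquad(k\geq0).
\end{equation}

Put $\omega=e^{i\theta/2}$ and $\rho=1/(2\cos(\theta/2))$, and define closed disks
\[
D_+=\{u\mid|u-\rho\omega|\leq\rho\},\qquad D_-=\{u\mid|u-\rho\bar\omega|\leq\rho\}.
\]
Since $\rho\omega+\rho\bar\omega=1$, we have $D_+=1-D_-$, and both disks contain $0$ and $1$.

\begin{definition}
For $z=1+iy$ with $y>0$, set
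\[
U(z)=\begin{cases}
\{u\mid|u-\tfrac12|\leq\tfrac{\sqrt5}2\},&y\leq2,\\
D_+\cup D_-,&y>2.
\end{cases}
\]
\end{definition}

In both cases $U(z)$ contains $0$ and $1$, is invariant under $u\mapsto1-u$, and is star-shaped about $0$.

\begin{prop}\label{prop:line}
Let $z=1+iy$ with $y>0$.
\begin{enumerate}
\item For all $a\geq2$ and $u\in U(z)$, we have $h_a(u)\neq0$.
\item For every word $W$, we have $u_W(z)\in U(z)$.
\end{enumerate}
\end{prop}

The proposition follows from two estimates, one for each range of $y$.

\begin{lemma}\label{lem:small}
Suppose that $0<y\leq2$.
If $a\geq2$ and $u\in U(z)$, then $h_a(u)\neq0$ and $1/h_a(u)\in U(z)$.
\end{lemma}

\begin{proof}
The disk $U(z)$ is given by $|u|^2-\Re u\leq1$.
So a complex number $r$ is non-zero with $1/r\in U(z)$ exactly when $|r|^2+\Re r\geq1$, that is, when $|r+\frac12|\geq\frac{\sqrt5}2$.
The image $h_{k+2}(U(z))$ is the disk with centre $h_{k+2}(\frac12)$ and radius $\frac{\sqrt5}2c^k$.
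By~\eqref{eq:spiral}, it suffices to show that
\begin{equation}\label{eq:key}
\Big|\tfrac32-ix+w^k\big(\tfrac12+c^2+ic^2x\big)\Big|\geq\tfrac{\sqrt5}2\,(1+c^k)\qquad(k\geq0).
\end{equation}
This is Proposition~\ref{prop:key} in the appendix.
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that $y>2$.
If $a\geq2$ and $u\in U(z)$, then $\Re(\bar\omega h_a(u))>0$.
\end{lemma}

\begin{proof}
Here $c^2<1/5$ and $s^2>4/5$.
Write $a=k+2$.
For $j\geq0$ we have
\[
\Re(\bar\omega w^j)=\rho c^j\big(\cos j\theta+\cos(j+1)\theta\big).
\]
Minimising over each of the disks $D_\pm$ gives
\[
\Re(\bar\omega w^ku)\geq\rho c^k\big(\min\{\cos k\theta,\cos(k+1)\theta\}-1\big).
\]
For $k=0$ we obtain
\[
\rho^{-1}\Re(\bar\omega h_2(u))\geq(1+c)+c(c+\cos2\theta)+(c-1)=c+c^2+2c^3>0.
\]
For $k=1$ we obtain
\begin{align*}
\rho^{-1}\Re(\bar\omega h_3(u))
&\geq(1+c)+c(c+\cos2\theta)+c^2(\cos2\theta+\cos3\theta)+c(\cos2\theta-1)\\
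&=1-2c+c^3+2c^4+4c^5,
\end{align*}
which is positive because $c<1/2$.

For $k\geq2$ we use~\eqref{eq:spiral}.
We have $\Re(\bar\omega(1-ix))=\rho\geq1/2$, $|u|\leq2\rho$ and $|c^2+ic^2x|=c^2/s$.
Hence
\[
\Re(\bar\omega h_{k+2}(u))\geq\rho-c^2\Big(2\rho+\frac{c^2}s\Big)\geq\frac3{10}-\frac{\sqrt5}{50}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Part (1) is contained in the two lemmas.
We prove (2) by induction on the length of the word.
The empty word gives $1\in U(z)$.
Assume the statement for all words no longer than $W$.

Suppose that $y\leq2$.
Lemmas~\ref{lem:reduction}(1) and~\ref{lem:small} give $u_{fW}(z)\in U(z)$.
Then $u_{gW}(z)=1-u_{fW}(z)\in U(z)$ by symmetry.

Suppose that $y>2$.
We add to the inductive statement that $r_W(z)$ is finite and $\Re(\bar\omega r_W(z))>0$.
This holds for the empty word, and it holds for $fW$ by Lemmas~\ref{lem:reduction}(1) and~\ref{lem:large}.
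Put $r=r_W(z)$.
Since $\bar\omega z=|z|\omega$, we have
\[
\Re(\bar\omega g(r))=\cos\frac\theta2+\frac{|z|}{|r|^2}\Re(\bar\omega r)>\frac1{2\rho}.
\]
This proves the added statement for $gW$.
Inversion maps the half-plane $\{r'\mid\Re(\bar\omega r')\geq1/(2\rho)\}$ into $D_-$.
So $u_{gW}(z)\in D_-$, and therefore $u_{fW}(z)=1-u_{gW}(z)\in D_+$.
\end{proof}

\subsection{From the line to the half-plane}
In the coordinate $w=1/z$, the half-plane $\Re z\geq1$ together with $\infty$ becomes the closed disk
\[
\Delta=\{w\mid|w-\tfrac12|\leq\tfrac12\}.
\]
In the following proof we regard $r_W$ and $u_W$ as rational functions of $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:orbit}, it suffices to show that no $u_W$ has a pole in $\Delta$.
We induct on the length of the word, the empty word being trivial.
Assume the statement for all words no longer than $W$.
By Lemma~\ref{lem:reduction}(2), we only need to show that $r_{fW}$ has no zero in $\Delta$.

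Write $r_{fW}=h_a(u)$ as in Lemma~\ref{lem:reduction}(1), so that $a\geq2$ and the rational function $u$ has no pole in $\Delta$.
For $0\leq t\leq1$, consider
\[
F_t(w)=[a]_w+t\,w^{a-2}u(w).
\]
We claim that $F_t$ has no zero on $\partial\Delta$.

If $w=1/(1+iy)$ with $y>0$, then $u(w)\in U(1+iy)$ by Proposition~\ref{prop:line}(2).
This set is star-shaped about $0$, so it contains $tu(w)$.
Hence $F_t(w)\neq0$ by Proposition~\ref{prop:line}(1).
The case $y<0$ follows by complex conjugation.
Finally, $f$ and $g$ preserve the positive real axis when $z>0$.
So $u\geq0$ on $(0,1]$, and by continuity on $[0,1]$.
Thus $F_t(0)\geq1$ and $F_t(1)\geq1$, which proves the claim.

By the argument principle, the number of zeros of $F_t$ in $\Delta$ is independent of $t$.
The zeros of $F_0=[a]_w$ are roots of unity other than $1$, and none of these lies in $\Delta$.
So $F_1=r_{fW}$ has no zero in $\Delta$.
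\end{proof}

\begin{remark}
Let $k\geq2$ be an integer.
By Theorem~\ref{thm:main}, a factor $P\in\Z[z]$ of $B_n$ of degree $d\geq1$ satisfies $|P(k)|>(k-1)^d\geq1$.
So $B_n$ has at most as many irreducible factors as the integer $B_n(k)$ has prime factors, both counted with multiplicity.
For $k=2$, where $B_n(2)=n$, this is the argument by which Altizio~\cite{Alt} proved that $B_p$ is irreducible for every prime $p$.
\end{remark}

\section{The zeros near $1$ and near $\infty$}\label{sec:parabolas}
In this section we prove Theorems~\ref{thm:one} and~\ref{thm:infinity}.
In both limits, the orbit $\cO(z)$ is governed by the maps $v\mapsto1/(\zeta+v)$ with $\zeta$ in a closed set of the form
\[
\Lambda_\mu=\{1,2,3,\dots\}\cup\{\zeta\in\CC\mid|\Im\zeta|\geq\mu\}.
\]

\subsection{The limiting maps}
The next two lemmas show that the critical value of $\mu$ is $2$.

\begin{lemma}[Trapping]\label{lem:box}
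Let $\mu>2$.
There is a compact set $V\subset\CC$ whose interior contains $0$ and contains $1/(\zeta+v)$ for all $\zeta\in\Lambda_\mu$ and $v\in V$.
\end{lemma}

\begin{proof}
Choose $b$ with $1/(2\mu-2)<b<1/2$, and let
\[
V=\{v\mid-b\leq\Re v\leq2,\ |\Im v|\leq1\}.
\]
If $\zeta$ is a positive integer, then $\Re(\zeta+v)\geq1-b$.
So $1/(\zeta+v)$ lies in the closed disk with diameter $[0,1/(1-b)]$, where $1/(1-b)<2$.
If $|\Im\zeta|\geq\mu$, then $|\Im(\zeta+v)|\geq\mu-1$.
So $1/(\zeta+v)$ lies in a closed disk of radius $1/(2\mu-2)$ tangent to the real axis at $0$.
All of these disks lie in the interior of $V$.
\end{proof}

\begin{lemma}[Poles]\label{lem:poles}
Let $N\geq2$ and $\zeta_0=\pm2i\cos(\pi/(N+1))$.
Let $\Phi_{M,\zeta}$ be a sequence, indexed by $M$, of families of M\"obius transformations.
Suppose that they are given by matrices which are holomorphic in $\zeta$ on a fixed neighbourhood of $\zeta_0$, and which converge there uniformly to
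$\left(\begin{smallmatrix}0&1\\1&\zeta\end{smallmatrix}\right)$.
Then there are $\zeta_M\to\zeta_0$ such that $\Phi_{M,\zeta_M}^N(0)=\infty$ for all large $M$.
\end{lemma}

\begin{proof}
Let $K_N(\zeta)$ be the lower right entry of the $N$th power of the limit matrix.
Then $K_0=1$, $K_1=\zeta$ and $K_N=\zeta K_{N-1}+K_{N-2}$.
So $K_N$ is monic of degree $N$, and
\[
K_N(2i\cos t)=i^N\frac{\sin(N+1)t}{\sin t}.
\]
In particular $K_N(\zeta_0)=0$.
By Hurwitz's theorem, the lower right entry of the matrix of $\Phi_{M,\zeta}^N$ vanishes at points $\zeta_M\to\zeta_0$.
\end{proof}

\subsection{The limit $z\to1$}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first prove the lower bound.
Fix $\kappa$ with $0<\kappa<1/2-1/\pi$.
Put $\lambda=1/2-\kappa$ and $\mu=2\pi\lambda>2$, and take $V$ from Lemma~\ref{lem:box}.
Let
\[
\Omega=\{z\mid\Im z>0,\ \Re z\geq1-\kappa(\Im z)^2\}.
\]
We claim that if $z\in\Omega$ is close enough to $1$, then $1/h_a(v)\in V$ for all $a\geq1$ and $v\in V$.
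The claim gives $u_W(z)\in V$ for every $W$, so $z\notin\cS$ by Proposition~\ref{prop:orbit}.
Since $\cS$ is invariant under conjugation, the lower bound follows.

Suppose that the claim fails along a sequence of triples $(z,a,v)$ with $z\to1$.
We suppress the index of the sequence and pass to subsequences freely.
Write $\log z=\alpha+i\theta$.
Near $1$ in $\Omega$ we have $|z|^2\geq1+2\lambda(\Im z)^2$, and so
\begin{equation}\label{eq:alpha}
\theta>0,\qquad\alpha\geq(\lambda+o(1))\theta^2>0.
\end{equation}

Since $V$ is a neighbourhood of $0$, the numbers $h_a(v)$ are bounded.
As $|w|<1$, the numbers $[a]_w$ are bounded too.
Hence $1-w^a=(1-w)[a]_w\to0$.
We can therefore write
\[
a\log z=2\pi im+\delta,\qquad m\in\Z_{\geq0},\quad\delta\to0.
\]
Put
\[
\zeta=\frac{\delta}{\log z}=a-\frac{2\pi im}{\log z}.
\]
Then $[a]_w=(1-e^{-\delta})/(1-w)=\zeta(1+o(1))$.
So $\zeta$ is bounded, and $h_a(v)=\zeta+v+o(1)$.
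We may assume that $\zeta\to\zeta_*$ and $v\to v_*\in V$.

If $m=0$ along a subsequence, then $\zeta_*$ is a positive integer.
Otherwise $m\geq1$ eventually.
Then $a\alpha=\Re\delta\to0$ and $a\theta\geq\pi$, so $\alpha/\theta\to0$.
By~\eqref{eq:alpha},
\[
|\Im\zeta|=\frac{2\pi m\alpha}{\alpha^2+\theta^2}\geq2\pi\lambda-o(1).
\]
In either case $\zeta_*\in\Lambda_\mu$.
So $1/h_a(v)$ converges to the interior point $1/(\zeta_*+v_*)$ of $V$, a contradiction.

We now prove the upper bound.
Fix $N\geq2$, and put $\gamma=\cos(\pi/(N+1))$ and $\zeta_0=-2i\gamma$.
For a large integer $M$ and $\zeta$ near $\zeta_0$, take
\[
z=\exp\frac{2\pi i}{M-\zeta},\qquad\Phi_{M,\zeta}(v)=\frac1{h_M(v)}.
\]
Then $M\log z=2\pi i+\zeta\log z$.
So $w^{M-2}\to1$ and $[M]_w\to\zeta$ uniformly, and Lemma~\ref{lem:poles} applies.
It gives $\zeta_M\to\zeta_0$ such that the corresponding parameters $z_M$ satisfy $0\in\cO(z_M)$.
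Thus $z_M\in\cS$.
From
\[
\log z_M=\frac{2\pi i}M+\frac{4\pi\gamma}{M^2}+o(M^{-2})
\]
we get $\Im z_M\sim2\pi/M$ and $1-\Re z_M=(2\pi^2-4\pi\gamma+o(1))/M^2$.
Therefore
\[
\frac{1-\Re z_M}{(\Im z_M)^2}\longrightarrow\frac12-\frac\gamma\pi.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\subsection{The limit $z\to\infty$}
For large $z$ we cut words into blocks $fg^m$ instead.
Put
\[
\Psi_m(v)=w\,g^m(1+v),\qquad\text{so that}\qquad fg^m(1+v)=1+\Psi_m(v).
\]
By the definition of $g$,
\begin{equation}\label{eq:psi}
\Psi_0(v)=w(1+v),\qquad\Psi_{m+1}(v)=w+\frac1{g^m(1+v)}.
\end{equation}

To compute the iterates of $g$, we parametrise $z$ by a small non-zero complex number $\ell$:
\[
z=\frac1{4\sinh^2(\ell/2)},\qquad\eta=\frac12\coth\frac\ell2.
\]
Then $\eta^2=z+1/4$.
As $\ell\to0$ we have $\eta\ell\to1$, and one of the square roots of $z$ is $1/\ell+o(1)$.

The fixed points of $g$ are $r_\pm=1/2\pm\eta$.
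The map $g$ multiplies the coordinate $(r-r_+)/(r-r_-)$ by $r_-/r_+=-e^{-\ell}$.
So in the coordinate $\sigma$ given by $r=1/2+\eta\tanh\sigma$, it is the translation by $(\ell+i\pi)/2$.
The addition formula for $\tanh$ now gives
\begin{equation}\label{eq:iterate}
g^m\big(\tfrac12+p\big)=\frac12+\frac{p+t_m}{1+pt_m/\eta^2},\qquad
t_m=\eta\tanh\frac{m(\ell+i\pi)}2,
\end{equation}
with the usual interpretation if $t_m=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:infinity}]
We first prove the upper bound for $\Re\sqrt z$.
Fix $X>4/\pi$, put $\mu=\pi X/2>2$, and take $V$ from Lemma~\ref{lem:box}.
We claim that if $\Re\sqrt z\geq X$ and $|z|$ is large enough, then $\Psi_m(V)\subset V$ for all $m\geq0$.
Each element of $w\,\cO(z)$ is the image of $0$ under a composition of maps $\Psi_m$.
So the claim implies that $\infty\notin\cO(z)$, and hence that $z\notin\cS$.

For $\Psi_0$ the claim is clear from~\eqref{eq:psi}.
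Suppose that $\Psi_{m+1}(v)\notin V$ along a sequence of triples $(z,m,v)$ with $z\to\infty$, $\Re\sqrt z\geq X$ and $v\in V$.
Choose $\ell\to0$ so that $1/\ell=\sqrt z+o(1)$.
By~\eqref{eq:psi}, the numbers $g^m(1+v)$ are eventually bounded.
Put $p=v+1/2$ and $p'=g^m(1+v)-1/2$.
Solving~\eqref{eq:iterate} gives $t_m=(p'-p)/(1-pp'/\eta^2)$.
So $t_m$ is bounded, and
\[
g^m(1+v)=1+t_m+v+o(1).
\]
We may assume that $t_m\to t_*$ and $v\to v_*\in V$.

Since $t_m/\eta\to0$, we can write
\[
\frac{m(\ell+i\pi)}2=i\pi n+\delta,\qquad n\in\Z,\quad\delta=\frac{t_m}\eta(1+o(1)).
\]
Dividing by $\ell$, we find that
\[
\frac m2+\frac{i\pi(m-2n)}{2\ell}=\frac\delta\ell\longrightarrow t_*.
\]
If $m=2n$ along a subsequence, then $t_*$ is a non-negative integer.
Otherwise
\[
|\Im t_*|\geq\frac\pi2\liminf\Re\frac1\ell\geq\mu.
\]
In either case $1+t_*\in\Lambda_\mu$.
So $\Psi_{m+1}(v)$ converges to the interior point $1/(1+t_*+v_*)$ of $V$, a contradiction.

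We now prove the lower bound.
Fix $N\geq2$, and put $\gamma=\cos(\pi/(N+1))$ and $\zeta_0=2i\gamma$.
For a large odd integer $M$ and $\zeta$ near $\zeta_0$, take
\[
\ell=\frac{-i\pi}{M+2-2\zeta},\qquad\Phi_{M,\zeta}=\Psi_{M+1}.
\]
Then $M(\ell+i\pi)/2=(\zeta-1)\ell+i\pi(M-1)/2$.
So $t_M=\eta\tanh((\zeta-1)\ell)$ converges uniformly to $\zeta-1$.
With $\varepsilon=t_M/\eta^2$, equations~\eqref{eq:psi} and~\eqref{eq:iterate} give
\[
\Phi_{M,\zeta}(v)=w+\frac{1+\varepsilon(2v+1)/2}{1+t_M+v+\varepsilon(2v+1)/4}.
\]
Since $w$ and $\varepsilon$ tend to $0$ uniformly, Lemma~\ref{lem:poles} applies.
It gives $\zeta_M\to\zeta_0$ such that the corresponding parameters $z_M$ satisfy $\infty\in\cO(z_M)$.
Thus $z_M\in\cS$ and $z_M\to\infty$.
For these parameters,
\[
\Re\frac1\ell=\frac{2\Im\zeta_M}\pi\longrightarrow\frac{4\gamma}\pi>0.
\]
Hence $\Re\sqrt{z_M}\to4\gamma/\pi$.
Letting $N\to\infty$ proves the first equality of the theorem.

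Finally, $|\Im z|=2\Re\sqrt z\cdot|\Im\sqrt z|$.
As $\Re\sqrt z$ is bounded on $\cS$, we have $|\Im\sqrt z|\sim\sqrt{|z|}$ when $z\to\infty$ in $\cS$.
The second equality follows.
\end{proof}

\appendix
\section{An inequality along a logarithmic spiral}\label{app:spiral}
Here we prove the estimate used in Lemma~\ref{lem:small}.
It resembles a lower bound for geometric sums on the line $\Re z=1$ that was conjectured by Beenakker and proved by Tao (see~\cite[\S4.2]{Alt}).
We do not use that bound, but as in its proof we separate the radial and angular contributions.
We keep the notation~\eqref{eq:notation}.

\begin{prop}\label{prop:key}
Inequality~\eqref{eq:key} holds for all $x\geq1/2$ and all integers $k\geq0$.
\end{prop}

Put
\[
\tau=\tan\frac\theta2=\sqrt{1+x^2}-x,\qquad
\beta=\frac12+\frac52c^2,\qquad
\nu=\frac32+5c^2-2x^2,
\]
and define
\begin{align*}
A(\varphi)&=2x^2+\nu\cos\varphi+2\beta x\sin\varphi,\\
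\Gamma(\varphi)&=\frac{\varphi^2}4+\frac95\varphi\tau-\frac52+A(\varphi).
\end{align*}
The proposition is an immediate consequence of Lemmas~\ref{lem:radial} and~\ref{lem:angular} below.

\subsection{The radial contribution}
\begin{lemma}\label{lem:radial}
We have $A(\varphi)\geq-5/2$ for all $\varphi$.
If $\Gamma(k\theta)\geq0$, then~\eqref{eq:key} holds for $k$.
\end{lemma}

\begin{proof}
Let $P=\frac32-ix$ and $Q=\frac12+c^2+ic^2x$.
Using $c^2(1+x^2)=x^2$, we compute
\[
|P|^2=x^2+\tfrac94,\qquad|Q|^2=x^2+\tfrac14,\qquad2P\bar Q=\nu-2i\beta x.
\]
It follows that $|P+Qe^{-i\varphi}|^2=A(\varphi)+5/2$, which proves the first statement.

Now let $\varphi=k\theta$ and $L=k\log\sec\theta$, so that $w^k=e^{-L-i\varphi}$.
The same identities give
\begin{equation}\label{eq:expand}
e^L\Big(|P+Qw^k|^2-\tfrac54(1+c^k)^2\Big)
=2x^2(\cosh L-1)+2\sinh L-\tfrac52+A(\varphi).
\end{equation}

We have $\log\sec\theta\geq\theta\tau$.
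Indeed, both sides vanish at $\theta=0$, and their derivatives satisfy
\[
\tan\theta=\frac{2\tau}{1-\tau^2}\geq2\tau+\tau^3\geq\tau+\frac\theta2(1+\tau^2).
\]
Thus $L\geq\varphi\tau$.
Since $x\tau=(1-\tau^2)/2$, we get
\[
2x^2(\cosh L-1)\geq x^2L^2\geq\frac{\varphi^2}4(1-2\tau^2)\geq\frac{\varphi^2}4-\frac{L^2}2.
\]
Also $L^3/3+3L/16\geq L^2/2$, so
\[
2\sinh L\geq2L+\frac{L^3}3\geq\frac{L^2}2+\frac{29}{16}L\geq\frac{L^2}2+\frac95\varphi\tau.
\]
Hence the right side of~\eqref{eq:expand} is at least $\Gamma(\varphi)$.
\end{proof}

\subsection{The angular contribution}
\begin{lemma}\label{lem:angular}
If $x\geq1/2$, then $\Gamma(\varphi)\geq0$ for all $\varphi\geq0$.
\end{lemma}

\begin{proof}
Since $c^2=x^2/(1+x^2)\geq1/5$, we have $\beta\geq1$.
We also use
\begin{equation}\label{eq:linear}
c^2\leq\frac x2,\qquad5\tau\geq3-x,\qquad13\tau\geq5-x.
\end{equation}
The last two are the Cauchy--Schwarz inequalities $5\sqrt{1+x^2}\geq3+4x$ and $13\sqrt{1+x^2}\geq5+12x$.
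Each quadratic in $x$ that we assert to be positive below has negative discriminant.
There are four cases.

\emph{Case 1: $0\leq\varphi\leq\pi/2$.}
We have
\[
A(\varphi)=2x^2(1-\cos\varphi)+(2\beta+\tfrac12)\cos\varphi+2\beta x\sin\varphi
\geq\tfrac12+2\cos\varphi+2x\sin\varphi.
\]
Moreover $2x+\frac95\tau\geq\frac95\sqrt{1+x^2}>2$.
Using $\varphi\geq\sin\varphi$, we get $\Gamma(\varphi)\geq2(\cos\varphi+\sin\varphi-1)\geq0$.

\emph{Case 2: $\varphi=\pi/2+\delta$ with $0\leq\delta\leq\pi/2$.}
Here $2\beta x\sin\varphi\geq\cos\delta$.
The function $\delta^2/4+\cos\delta$ decreases on $[0,\pi/2]$, so it is at least $\pi^2/16$ there.
Using $\delta\geq\sin\delta$, we obtain
\[
\Gamma(\varphi)\geq\Big(\frac{\pi^2}8-\frac52+\frac{9\pi}{10}\tau+2x^2\Big)+\Big(\frac\pi4+\frac95\tau-\nu\Big)\sin\delta.
\]
The right side is affine in $\sin\delta\in[0,1]$.
By~\eqref{eq:linear}, its values at $0$ and $1$ are at least
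\begin{align}
-1.27+2.8\tau+2x^2&\geq2x^2-0.56x+0.41>0,\label{eq:e0}\\
-1.99+4.6\tau+4x^2-5c^2&\geq4x^2-3.42x+0.77>0,\label{eq:e1}
\end{align}
respectively.

\emph{Case 3: $\varphi=\pi+\delta$ with $0\leq\delta\leq\pi/2$.}
Dropping the term $\delta^2/4$ and using $\delta\geq\sin\delta$, we obtain $\Gamma(\varphi)\geq E(\cos\delta,\sin\delta)$, where
\[
E(p,q)=-0.04+5.6\tau+2x^2-\nu p+(1.57+1.8\tau-2\beta x)q.
\]
As $E$ is affine, it suffices to check the corners of the unit square.
We have $E(0,0)>0$ by comparison with~\eqref{eq:e0}.
We have $E(1,0)=-1.54+5.6\tau+4x^2-5c^2>0$ by comparison with~\eqref{eq:e1}.
By~\eqref{eq:linear},
\[
E(1,1)=0.03+7.4\tau+4x^2-x-5c^2(1+x)\geq1.5x^2-4.98x+4.47>0.
\]
If $x\leq1$, then $c^2\geq x^2/2$, so $\nu>0$ and $E(0,1)>E(1,1)>0$.
If $x>1$, then $cs=\tau c(1+c)\geq1.2\tau$.
Since $xc^2=x-cs$, we find in this case that
\begin{align*}
E(0,1)&=1.53+7.4\tau+5cs+2x^2-6x\\
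&\geq1.53+13\tau+2x^2-6x\geq2x^2-7x+6.53>0.
\end{align*}

\emph{Case 4: $\varphi\geq3\pi/2$.}
Since $A(\varphi)\geq-5/2$, we have $\Gamma(\varphi)\geq9\pi^2/16-5>0$.
\end{proof}

\end{document}
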